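\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\av}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Hidden convexity in nonlinear elasticity from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghoussoub, Kim, Lavenant and Palmer showed that an elastic equilibrium is a global energy minimizer when its pressure, read in the deformed configuration, is not too far from convex. We derive this theorem from an exact formula for the energy gap, without an auxiliary problem or duality. The same formula settles the borderline case, and shows that their convex relaxation is tight for every convex stored energy, with no smoothness assumption.
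\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the variational problem
\begin{equation}
\label{eq_problem}
\min_v \left\{ \int_\Omega \big( W(\nabla v) + F(v) \big) \, \ddr x + \Phi(v \# \Leb_\Omega) ; \ v : \Omega \to D, \ v = g \text{ on } \dr \Omega \right\},
\end{equation}
in which $W$ is a convex stored energy, $F$ is a potential, and $\Phi$ is a convex function of the image under $v$ of the Lebesgue measure $\Leb_\Omega$. Incompressible elasticity corresponds to $\Phi = \Phi_{\rm inc}$, equal to $0$ at $\Leb_D$ and to $+\infty$ elsewhere. Compressible elasticity corresponds to $\Phi(\mu) = \int_D \phi(\ddr \mu / \ddr \Leb_D) \, \ddr \Leb_D$ with $\phi$ convex.

The problem is not convex in $v$. Nevertheless, Ghoussoub, Kim, Lavenant and Palmer \cite{GKLP} proved that an equilibrium is a global minimizer if its pressure is $\lambda$-convex with $\lambda$ above an explicit threshold. This bears on the uniqueness question raised in \cite[Problem 8]{Ball}. Our aim is to show that \emph{their theorem can be read off from one identity: the energy gap between a competitor and an equilibrium is the sum of four Taylor remainders}.

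\subsection{The known proofs}

Two proofs are given in \cite{GKLP}, and we know of no other. The first uses the Legendre transform of $\Phi$ to reduce \eqref{eq_problem} to an auxiliary problem with frozen pressure. It then shows that this problem is convex and has the same Euler--Lagrange equation, treating convex and $\lambda$-convex pressures separately. The second is written for $W = \frac12 |\cdot|^2$ and smooth equilibria. It goes through a measure-valued relaxation, a dual problem, and a dual solution built from a Riccati inequality. It also shows that the relaxation is tight.

Our proof has no auxiliary problem, no Legendre transform and no separate treatment of the two kinds of pressure. Each hypothesis bounds one remainder, and the bounds are added. The first proof of \cite{GKLP} is already short, and we use the same tangent and Poincar\'e inequalities, so relative to it the gain is the removal of the intermediate steps and not a new estimate. Relative to the second proof the gain is larger. The identity holds unchanged for measure-valued competitors, so tightness follows without any duality, for general $W$, for weak equilibria and at the threshold itself.

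\subsection{Related ideas}

The remainders are Weierstrass excess functions, or Bregman divergences \cite{Bregman}. Comparing energies by subtracting the weak equilibrium equation is a standard device in elasticity; see \cite{BKV,GNRT,SS} for criteria of global minimality stated in the reference configuration.

The relaxation of \cite{GKLP} is based on \cite{Brenier,Lavenant}. For convex integrands, tightness of such relaxations is proved by taking barycenters in \cite[Theorem 3.1]{HKKR} and \cite[Theorem 3.8]{KLV}, and we borrow this step. To go beyond convexity we apply the scalar Poincar\'e inequality to a distance function, an idea from the theory of Sobolev maps with values in metric spaces \cite{KS,Reshetnyak}.

\bigskip

We first fix the setting. The theorem and its complete proof are in Section \ref{sec_global}, which uses nothing from the later sections. We then examine the threshold, and finish with the relaxation. Statement numbers from \cite{GKLP} refer to the arXiv version of April 2020.

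\section{Setting and optimality conditions}

\subsection{Notation and the variational problem}

Let $\Omega \subset \R^d$ and $D \subset \R^k$ be bounded connected open sets with Lipschitz boundaries, and let $p > 1$. Matrices carry the Frobenius norm. The data are as follows.
\begin{itemize}
\item $W : \Omega \times \R^{k \times d} \to \R$ is a Carath\'eodory function, convex in its second variable, with $C^{-1}(|H|^p - 1) \leqslant W(x,H) \leqslant C(|H|^p + 1)$.
\item $F : \Omega \times D \to \R$ is a Carath\'eodory function, and $F(x,v(x))$ is integrable for every measurable $v : \Omega \to D$.
\item $\Phi : \M_+(\bar D) \to \R \cup \{+\infty\}$ is a convex function on the finite nonnegative measures on $\bar D$.
\end{itemize}
We usually omit the variable $x$. The competitors form the set $W^{1,p}_g(\Omega,D)$ of $D$-valued Sobolev maps with trace $g$, and $E(v)$ denotes the energy in \eqref{eq_problem}. The first Dirichlet eigenvalue $\lambda_1 = \lambda_1(\Omega)$ is the best constant in the Poincar\'e inequality
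\begin{equation}
\label{eq_poincare}
\lambda_1 \int_\Omega |z|^2 \, \ddr x \leqslant \int_\Omega |\nabla z|^2 \, \ddr x, \qquad z \in W^{1,2}_0.
\end{equation}

A function $f$ is \emph{$\lambda$-convex} if $f - \frac{\lambda}{2} |\cdot|^2$ is convex. A function on $D$ or $\bar D$ is called $\lambda$-convex, or strictly convex, if it is the restriction of such a function on a convex set. For a $\lambda$-convex $f$, the symbols $Df(a)$ and $\nabla f(a)$ stand for the derivative or, more generally, any subgradient at $a$. Thus
\begin{equation}
\label{eq_tangent}
f(b) - f(a) - Df(a) \cdot (b-a) \geqslant \frac{\lambda}{2} |b-a|^2 .
\end{equation}
If $f$ is strictly convex, the left-hand side is positive for $b \neq a$.

\subsection{Optimality conditions}

\begin{definition}
An \emph{equilibrium} is a map $u \in W^{1,p}_g(\Omega,D)$ together with a \emph{pressure} $\omega \in C(\bar D)$ satisfying two conditions. First, $\omega \in \dr \Phi(\mu_u)$ for $\mu_u = u \# \Leb_\Omega$, that is, $\Phi(\mu_u) < +\infty$ and
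\begin{equation}
\label{eq_pressure}
R_\Phi(\mu) := \Phi(\mu) - \Phi(\mu_u) - \int_{\bar D} \omega \, \ddr(\mu - \mu_u) \geqslant 0 \qquad \text{for all } \mu \in \M_+(\bar D).
\end{equation}
Second, for some measurable choice of the subgradients,
\begin{equation}
\label{eq_EL}
\int_\Omega \Big( DW(\nabla u) : \nabla z + \big( DF(u) + \nabla \omega(u) \big) \cdot z \Big) \, \ddr x = 0 \qquad \text{for all } z \in W^{1,p}_0(\Omega,\R^k).
\end{equation}
\end{definition}

This is the notion of weak solution used in \cite{GKLP}, with the subdifferential of $\Phi$ written as an inequality.

\section{Global optimality}
\label{sec_global}

\begin{thm}[Ghoussoub, Kim, Lavenant, Palmer]
\label{thm_main}
Let $(u,\omega)$ be an equilibrium. Suppose that $W$ is $\lambda_W$-convex with $\lambda_W \geqslant 0$, that $F$ is $\lambda_F$-convex, that $\omega$ is $\lambda$-convex, and that
\[
\kappa := \lambda_W \lambda_1 + \lambda_F + \lambda \geqslant 0 .
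\]
Then $u$ is a global minimizer of $E$, and
\[
E(v) - E(u) \geqslant \frac{\kappa}{2} \int_\Omega |v-u|^2 \, \ddr x \qquad \text{for all } v \in W^{1,p}_g(\Omega,D).
\]
It is the only minimizer if $\kappa > 0$, or if $\lambda_W = \lambda_F = \lambda = 0$ and one of $W$, $F$, $\omega$ is strictly convex.
\end{thm}

\begin{proof}
Let $R_W$, $R_F$, $R_\omega$ be the left-hand side of \eqref{eq_tangent} for $W$ at $a = \nabla u(x)$, and for $F$ and $\omega$ at $a = u(x)$, viewed as functions of $b$. Let $v$ be a competitor and $z = v - u \in W^{1,p}_0$. Then
\begin{equation}
\label{eq_identity}
\boxed{\ E(v) - E(u) = \int_\Omega \big( R_W(\nabla v) + R_F(v) + R_\omega(v) \big) \, \ddr x + R_\Phi(v \# \Leb_\Omega). \ }
\end{equation}
Indeed, on the right the terms linear in $z$ integrate to zero by \eqref{eq_EL}, and $\int_\Omega (\omega(v) - \omega(u)) \, \ddr x$ occurs in $R_\omega$ and in $R_\Phi$ with opposite signs. By \eqref{eq_tangent} and \eqref{eq_pressure}, and then \eqref{eq_poincare},
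\begin{equation}
\label{eq_chain}
E(v) - E(u) \geqslant \int_\Omega \Big( \frac{\lambda_W}{2} |\nabla z|^2 + \frac{\lambda_F + \lambda}{2} |z|^2 \Big) \, \ddr x \geqslant \frac{\kappa}{2} \int_\Omega |z|^2 \, \ddr x .
\end{equation}
(If $p < 2$, the growth of $W$ forces $\lambda_W = 0$, and the gradient term is absent.) Finally, if $v \neq u$, then $z$ and $\nabla z$ are both nonzero on sets of positive measure. In the strictly convex case all four terms of \eqref{eq_identity} are then nonnegative and one is positive.
\end{proof}

\begin{remark}
The case $\lambda_W = \lambda_F = \lambda = 0$ is \cite[Theorem 3.2]{GKLP}, and the case of general constants is \cite[Theorem 3.4]{GKLP}. Since $W$ is convex, a negative $\lambda_W$ can always be replaced by $0$.

We have corrected two misprints of the arXiv version, following the proof given there. One is the sign in the definition of $\lambda$-convexity. The other is the word ``unique'' in the first conclusion of Theorem 3.4, which covers $\kappa = 0$. The next section shows that uniqueness can fail at $\kappa = 0$, although it does hold for the models of elasticity.
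\end{remark}

\section{Examples}

\subsection{The threshold is sharp}

Take $\Omega = D = (0,1)$, let $g$ be the identity, fix $a > 0$, and set
\[
W(H) = \frac{H^2}{2}, \qquad F(x,y) = axy, \qquad \omega(y) = \frac{a}{2}(1-y^2), \qquad \Phi(\mu) = \int_{\bar D} \omega \, \ddr \mu .
\]
Then $u(x) = x$ is an equilibrium with pressure $\omega$, and $\kappa = \lambda_1 - a$. Let $e(x) = \sin(\sqrt{\lambda_1}\, x)$ be the first eigenfunction. For small $t$ the map $u + te$ is increasing, hence is a competitor. Since $R_F$ and $R_\Phi$ vanish, \eqref{eq_identity} gives
\[
E(u+te) - E(u) = \frac{\kappa}{2} \, t^2 \int_0^1 e^2 \, \ddr x .
\]
So $u$ is not a minimizer when $\kappa < 0$, and is one of infinitely many when $\kappa = 0$.

\subsection{Elasticity at the threshold}

The functional $\Phi$ above is linear. By contrast, $\Phi_{\rm inc}$ is trivially strictly convex on the set where it is finite, and so is the compressible functional when $\phi$ is strictly convex.

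\begin{prop}
In Theorem \ref{thm_main}, suppose that $\lambda_W > 0$ and that $\Phi$ is strictly convex on the set where it is finite. Then $u$ is the only minimizer, even if $\kappa = 0$.
\end{prop}

\begin{proof}
Let $v$ be a minimizer. Equality holds throughout \eqref{eq_chain}, so $R_\Phi(v \# \Leb_\Omega) = 0$ and $z = v-u$ achieves equality in \eqref{eq_poincare}. The nonnegative strictly convex function $R_\Phi$ vanishes only at $\mu_u$. Hence $v \# \Leb_\Omega = \mu_u$, and in particular $\int_\Omega z \, \ddr x = 0$. As $\Omega$ is connected, each component of $z$ is a multiple of the positive first eigenfunction. Therefore $z = 0$.
\end{proof}

\section{The convex relaxation}

For the relaxed energy to be defined, we assume in this section that $F(x,\cdot)$ is continuous on $\bar D$ and that $\sup_y |F(\cdot,y)|$ is integrable. Inequality \eqref{eq_tangent} for $F$ then extends to $b \in \bar D$. We use the standard fact that, $\Omega$ being Lipschitz, a function lies in $W^{1,q}_0(\Omega)$ if and only if its extension by zero lies in $W^{1,q}(\R^d)$, for $1 < q < \infty$.

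\subsection{The relaxed problem}

\begin{definition}
Let $\pi \in \M_+(\bar\Omega \times \bar D)$ have marginals $\Leb_\Omega$ and $\mu$, and let $A \in L^p(\pi, \R^{k \times d})$. The pair $(\pi,A)$ is \emph{admissible} if
\begin{equation}
\label{eq_continuity}
\iint \big( \nabla_x \cdot \varphi + \nabla_y \varphi : A \big) \, \ddr \pi = \int_{\dr \Omega} \varphi(x,g(x)) \cdot \mathbf{n} \, \ddr \sigma \qquad \text{for all } \varphi \in C^1(\R^d \times \R^k, \R^d).
\end{equation}
Here $\nabla_y \varphi : A = \sum_{i,j} A_{ij} \, \dr_{y_i} \varphi_j$, and $\mathbf n$ and $\sigma$ are the outer normal and the surface measure. The relaxed energy is
\[
E_r(\pi,A) = \iint \big( W(A) + F \big) \, \ddr \pi + \Phi(\mu).
\]
\end{definition}

In the variables $(\pi, J = A\pi)$ this is the convex problem of \cite[Section 5]{GKLP}; fluxes $J$ not of this form have infinite energy. A competitor $v$ has the \emph{lift} $\pi = (\mathrm{id},v) \# \Leb_\Omega$, $A = \nabla v$. The lift has energy $E(v)$, and it is admissible by the divergence theorem applied to $\varphi(x,v(x))$.

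\subsection{Tightness}

The proof of Theorem \ref{thm_main} used two facts about $v - u$: it is a test function, and it satisfies the Poincar\'e inequality. Both survive relaxation. Disintegrate $\ddr \pi = \ddr \pi_x(y) \, \ddr x$ and write $\av{h}(x) = \int h(x,y) \, \ddr \pi_x(y)$.

\begin{lem}
\label{lem_relaxed}
Let $(\pi,A)$ be admissible and $u \in W^{1,p}_g(\Omega,D)$. Set $z = y - u(x)$ and $Z = A - \nabla u(x)$. Then $\av{z} \in W^{1,p}_0$ with $\nabla \av{z} = \av{Z}$, and
\[
\lambda_1 \iint |z|^2 \, \ddr \pi \leqslant \iint |Z|^2 \, \ddr \pi .
\]
\end{lem}

\begin{proof}
Take $\theta \in C^1(\R^k)$ and $\xi \in C^1_c(\R^d,\R^d)$. Write \eqref{eq_continuity} with $\varphi = \theta(y) \xi(x)$ for $(\pi,A)$ and for the lift of $u$, and subtract. The boundary terms cancel, leaving
\[
\int_\Omega \big( \av{\theta} - \theta(u) \big) \, \nabla \cdot \xi \, \ddr x = - \int_\Omega \big( \av{A^\top \nabla \theta} - \nabla u^\top \nabla \theta(u) \big) \cdot \xi \, \ddr x .
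\]
Since $\xi$ need not vanish on $\dr \Omega$, the function $\av{\theta} - \theta(u)$ lies in $W^{1,p}_0$, and its gradient is the bracket on the right. The choices $\theta = y_i$ give the first claim.

With $\theta = |y|^2$ and the product rule for bounded Sobolev functions, we get
\[
f := \av{|z|^2} = \big( \av{|y|^2} - |u|^2 \big) - 2 u \cdot \av{z} \in W^{1,p}_0, \qquad \nabla f = 2 \av{Z^\top z}.
\]
We may assume $Z \in L^2(\pi)$. By Cauchy--Schwarz, $|\nabla f|^2 \leqslant 4 f \av{|Z|^2}$. So $\rho_\varepsilon = \sqrt{f + \varepsilon^2} - \varepsilon$ satisfies $|\nabla \rho_\varepsilon|^2 \leqslant \av{|Z|^2}$ and lies in $W^{1,2}_0$. Apply \eqref{eq_poincare} to $\rho_\varepsilon$ and let $\varepsilon \to 0$.
\end{proof}

\begin{thm}
\label{thm_relaxed}
Under the hypotheses of Theorem \ref{thm_main}, every admissible pair satisfies
\[
E_r(\pi,A) - E(u) \geqslant \frac{\kappa}{2} \iint |y - u(x)|^2 \, \ddr \pi .
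\]
Hence $\min E_r = \min E$. If $\kappa > 0$, the lift of $u$ is the only minimizer of $E_r$.
\end{thm}

\begin{proof}
Identity \eqref{eq_identity} becomes
\[
E_r(\pi,A) - E(u) = \int_\Omega \av{R_W(A) + R_F(y) + R_\omega(y)} \, \ddr x + R_\Phi(\mu),
\]
because the averaged linear terms are those of \eqref{eq_EL} with the test function $\av{z}$. By \eqref{eq_tangent}, \eqref{eq_pressure} and Lemma \ref{lem_relaxed}, the right-hand side is at least
\[
\iint \Big( \frac{\lambda_W}{2} |Z|^2 + \frac{\lambda_F + \lambda}{2} |z|^2 \Big) \, \ddr \pi \geqslant \frac{\kappa}{2} \iint |z|^2 \, \ddr \pi .
\]
If $\kappa > 0$, a minimizer has $\pi_x = \delta_{u(x)}$ for a.e.\ $x$. Then $Z = \av{Z} = \nabla \av{z} = 0$ holds $\pi$-a.e.
\end{proof}

\subsection{The dual problem}

Nothing above uses duality. For completeness we also recover the dual solution of \cite[Proposition 5.7]{GKLP}. The construction is theirs. We only observe that the quadratic cancellation discussed in \cite[Remark 5.8]{GKLP} can be replaced by Young's inequality, so that $W$ need not be quadratic.

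The dual problem is to maximize
\[
\int_{\dr \Omega} \varphi(x,g(x)) \cdot \mathbf n \, \ddr \sigma - \int_\Omega \psi \, \ddr x - \Phi^*(\omega)
\]
over $\varphi \in C^1(\bar\Omega \times \bar D, \R^d)$, $\psi \in C(\bar\Omega)$ and $\omega \in C(\bar D)$ such that $\psi + \omega + F \geqslant \nabla_x \cdot \varphi + W^*(\nabla_y \varphi)$ on $\Omega \times D$. The stars denote Legendre transforms.

\begin{prop}
In Theorem \ref{thm_main}, suppose that $\kappa > 0$ and that $u$, $W$, $F$ are smooth up to the boundary. Then some admissible dual triple has value $E(u)$.
\end{prop}

\begin{proof}
Let $\Omega_\delta$ be the open $\delta$-neighborhood of $\Omega$, and $e_\delta > 0$ its first Dirichlet eigenfunction, normalized in $L^2$. As $\delta \to 0$, a subsequence of the $e_\delta$ converges weakly in $W^{1,2}(\R^d)$ and strongly in $L^2$. The limit vanishes outside $\bar\Omega$, so it lies in $W^{1,2}_0(\Omega)$. Hence $\lambda_1(\Omega_\delta)$ increases to $\lambda_1$, and we can fix $\delta$ with $\lambda_W \lambda_1(\Omega_\delta) + \lambda_F + \lambda \geqslant 0$. The field $w = \nabla \log e_\delta$ is smooth on $\bar\Omega$ and satisfies $\nabla \cdot w + |w|^2 = -\lambda_1(\Omega_\delta)$.

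With $S = DW(\nabla u)$ and $z = y - u(x)$, keep the pressure $\omega$ and put
\[
\varphi = S^\top z + \frac{\lambda_W}{2} |z|^2 w, \qquad \psi = - W(\nabla u) - F(u) - \omega(u).
\]
For any matrix $H$, let $Z = H - \nabla u$. We use $2 z \cdot Zw \leqslant |Z|^2 + |z|^2 |w|^2$, then $\nabla \cdot S = DF(u) + \nabla \omega(u)$ and \eqref{eq_tangent}:
\begin{align*}
\nabla_x \cdot \varphi + \nabla_y \varphi : H
&= (\nabla \cdot S) \cdot z + S : Z + \frac{\lambda_W}{2} \big( |z|^2 \, \nabla \cdot w + 2 z \cdot Zw \big) \\
&\leqslant (\nabla \cdot S) \cdot z + S : Z + \frac{\lambda_W}{2} |Z|^2 + \frac{\lambda_F + \lambda}{2} |z|^2 \\
&\leqslant W(H) + F(y) + \omega(y) + \psi .
\end{align*}
The resulting inequality holds for a.e.\ $x$, and so for all $x$ by continuity. Subtracting $W(H)$ and taking the supremum over $H$ gives the dual constraint. Finally $\varphi(x,g(x)) = 0$ on $\dr \Omega$, and $\Phi^*(\omega) = \int \omega \, \ddr \mu_u - \Phi(\mu_u)$ by \eqref{eq_pressure}. The value of the triple is therefore $E(u)$.
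\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball}
J.~M. Ball. Some open problems in elasticity. In \emph{Geometry, Mechanics, and Dynamics}, pages 3--59. Springer, 2002.

\bibitem{BKV}
J.~J. Bevan, M.~Kru\v{z}\'{\i}k and J.~Valdman. New applications of Hadamard-in-the-mean inequalities to incompressible variational problems. \emph{Calc. Var. Partial Differential Equations}, 64:259, 2025.

\bibitem{Bregman}
L.~M. Bregman. The relaxation method of finding the common point of convex sets and its application to the solution of problems in convex programming. \emph{USSR Comput. Math. Math. Phys.}, 7:200--217, 1967.

\bibitem{Brenier}
Y.~Brenier. Extended Monge--Kantorovich theory. In \emph{Optimal Transportation and Applications}, Lecture Notes in Math. 1813, pages 91--121. Springer, 2003.

\bibitem{GNRT}
D.~Y. Gao, P.~Neff, I.~Roventa and C.~Thiel. On the convexity of nonlinear elastic energies in the right Cauchy--Green tensor. arXiv:1508.05721.

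\bibitem{GKLP}
N.~Ghoussoub, Y.-H. Kim, H.~Lavenant and A.~Z. Palmer. Hidden convexity in a problem of nonlinear elasticity. \emph{SIAM J. Math. Anal.}, 53, 2021. arXiv:2004.10287.

\bibitem{HKKR}
D.~Henrion, M.~Korda, M.~Kru\v{z}\'{\i}k and R.~R\'{\i}os-Zertuche. Occupation measure relaxations in variational problems: the role of convexity. arXiv:2303.02434.

\bibitem{KS}
N.~J. Korevaar and R.~M. Schoen. Sobolev spaces and harmonic maps for metric space targets. \emph{Comm. Anal. Geom.}, 1:561--659, 1993.

\bibitem{KLV}
A.~Kroshnin, H.~Lavenant and D.~Vorotnikov. Semilinear Neumann boundary value problems for measure-valued maps. arXiv:2609.31353.

\bibitem{Lavenant}
H.~Lavenant. Harmonic mappings valued in the Wasserstein space. \emph{J. Funct. Anal.}, 277:688--785, 2019.

\bibitem{Reshetnyak}
Yu.~G. Reshetnyak. Sobolev-type classes of functions with values in a metric space. \emph{Siberian Math. J.}, 38:567--583, 1997.

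\bibitem{SS}
J.~Sivaloganathan and S.~J. Spector. On the uniqueness of energy minimizers in finite elasticity. \emph{J. Elasticity}, 133:73--103, 2018.

\end{thebibliography}

\end{document}
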